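# Square roots of graphs of bounded degree: linear time for degree 7, NP-completeness for degree 12

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochefert, Couturier, Golovach, Kratsch, Paulusma and Stewart showed that one can decide in O(n⁴) time whether a graph of maximum degree at most 6 is a square. They asked whether the problem is polynomial for maximum degree 7, and whether it is NP-complete for some fixed maximum degree. We answer both questions. The problem is solvable in linear time for maximum degree at most 7, and it is NP-complete for K₆-free graphs of maximum degree at most 12.

## 1. Introduction

All graphs are finite and simple. The *square* H² of a graph H has the same vertices as H, and two distinct vertices are adjacent in H² if their distance in H is at most 2. If H² = G, then H is a *root* of G. The problem SQUARE ROOT asks whether a given n-vertex graph G has a root. We write Δ(G) for the maximum degree, and N(v) and N[v] for open and closed neighbourhoods.

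### Previous results

Motwani and Sudan [10] proved that SQUARE ROOT is NP-complete. It remains so for chordal input graphs [9]. It is also NP-complete to recognise squares of graphs of girth at least 5 [4] and squares of 6-apex graphs [3]. None of these results bounds the maximum degree of the input.

For bounded degree, the best previous results are due to Cochefert et al. [2]: time O(n) when Δ(G) ≤ 5, and time O(n⁴) when Δ(G) ≤ 6. Golovach, Kratsch, Paulusma and Stewart gave polynomial algorithms for graphs of maximum average degree less than 46/11 [5], and for K₄-free graphs and 3-degenerate graphs [6].

Two questions are posed in [2]. To my knowledge both have remained open.

1. Is SQUARE ROOT polynomial-time solvable when Δ(G) ≤ 7?
2. Is there a constant k such that SQUARE ROOT is NP-complete when Δ(G) ≤ k?

### New results

**Theorem 1.** Given a graph G with Δ(G) ≤ 7, one can find a root of G, or decide that none exists, in O(n) time. The same holds if some edges are required or forbidden in the root, and if a root with the fewest or the most edges is sought. The roots can be counted with O(n) arithmetic operations.

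In particular, the running time for maximum degree 6 drops from O(n⁴) to O(n).

**Theorem 2.** SQUARE ROOT is NP-complete for K₆-free graphs with Δ(G) ≤ 12. Assuming the Exponential Time Hypothesis (ETH), it cannot be solved in time 2^{o(n)} on these graphs.

The lower bound is tight, since trying all edge subsets takes time 2^{O(n)}. Maximum degrees 8 to 11 remain open.

### Methods and credit

Golovach et al. [5] showed that a non-pendant root edge lying on no cycle of length at most 6 can be recognised from the square. Lemma 5 is a local form of their result. Bounding pathwidth through breadth-first levels was used in [2] for degree 5. The main new step for Theorem 1 is Lemma 3, which shows that once these recognisable edges are deleted, the root cannot branch in three directions.

For Theorem 2 we build a graph whose intended roots resemble lifts of a fixed skeleton graph. The proof propagates root neighbourhoods from vertex to vertex, an idea used by Lau [8] for bipartite roots.

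## 2. Tight graphs have bounded pathwidth

An edge is *non-pendant* if both its ends have degree at least 2. Call a graph F *tight* if Δ(F²) ≤ 7 and every non-pendant edge of F lies on a cycle of length at most 6.

Throughout this section F is tight, and distances d and neighbourhoods N refer to F. We say that u *sees* v if 1 ≤ d(u,v) ≤ 2. Every vertex sees at most seven vertices. Let B(v) consist of v and the vertices it sees. If uv is an edge, then N(u) ⊆ B(v).

We use two consequences of tightness.

**(A)** If xy is a non-pendant edge, then F − x contains a path of length at most 4 from y to another neighbour of x.

To see this, delete x from a cycle of length at most 6 through xy.

**(B)** If xyz is a path with d(x,z) = 2 and x has degree at least 2, then some vertex other than y sees both x and z.

If y has a third neighbour, that neighbour works. Otherwise the short cycle through xy also uses yz. The rest of this cycle is an x–z path of length 2, 3 or 4, and a middle vertex of that path works.

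A *geodesic* is a shortest path between its ends. A *fork* consists of a geodesic P and a path q₀q₁…q₅ such that d(qⱼ,P) = j for all j, and q₀ has distance at least 5 from both ends of P.

**Lemma 3.** A tight graph contains no fork.

*Proof.* We first show that a fork yields one of the following two configurations.

- **Claw:** a geodesic P containing a₄a₃a₂a₁ o c₁c₂c₃c₄, and a path o b₁b₂b₃b₄ with d(bⱼ,P) = j, where o is the only neighbour of b₁ on P.
- **Net:** a geodesic P containing a₃a₂a₁a₀c₀c₁c₂c₃, and a path b₀b₁b₂b₃ with d(bⱼ,P) = j+1, where the neighbours of b₀ on P are exactly a₀ and c₀.

The neighbours of q₁ on P lie among three consecutive vertices. If there is just one, we have a claw. If there are exactly two and they are adjacent, we have a net. Otherwise two of them are at distance 2. Replacing the vertex of P between them by q₁ gives another geodesic, and a claw with o = q₁ and bⱼ = qⱼ₊₁.

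We now exclude both configurations. The symbols x and y range over the letters a, b, c.

### Excluding a claw

The set S = {o, a₁, a₂, b₁, b₂, c₁, c₂} induces a tree and lies in B(o). So B(o) has at most one further vertex, which we call w if it exists. Hence

(1) N(o) ⊆ {a₁, b₁, c₁, w}, and N(x₁) ⊆ {o, x₂, w} for each x.

Moreover,

(2) each x₂ sees w, or sees y₂ for some y ≠ x.

Indeed, by (B) for the path o x₁ x₂, the vertex x₂ sees w, y₂ or y₁ for some y ≠ x. In the last case, (1) shows that the common neighbour of x₂ and y₁ is w.

**Case 1: b₂ sees a₂ or c₂.** By symmetry assume that b₂ sees a₂. Let m be a common neighbour of these two vertices. Then m ∉ S and d(m,P) = 1.

By (B), some vertex t ≠ b₃ sees both b₂ and b₄. Since it sees b₄, we have d(t,P) ≥ 2. Therefore

(3) B(b₂) = {b₂, o, a₂, m, b₁, b₃, b₄, t}.

So c₂ sees neither b₂ nor a₂. By (2), w exists and sees c₂. Since d(m,c₂) ≥ 3, we have m ≠ w, and thus m ∉ B(o). In particular m is adjacent to neither o nor b₁, and (3) gives

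(4) N(m) ⊆ {a₂, b₂, t}.

Each of the following vertices sees the six vertices listed, and so sees at most one more.

| Vertex | Sees |
|---|---|
| o | a₁, a₂, b₁, b₂, c₁, c₂ |
| b₁ | o, a₁, c₁, b₂, b₃, m |
| a₂ | o, a₁, a₃, a₄, m, b₂ |
| m | a₁, a₂, a₃, b₁, b₂, b₃ |

*Step 1: N(b₁) = {o, b₂}.* Otherwise w is adjacent to b₁, so w = t by (3). Thus d(w,P) ≥ 2, and w and c₂ have a common neighbour z with d(z,P) = 1. Since z is adjacent to c₂, it is neither b₁ nor m. So b₁ sees two unlisted vertices, w and z, a contradiction.

*Step 2: t is adjacent to b₂ or to m.* Otherwise N(b₂) = {b₁, m, b₃} and N(m) = {a₂, b₂}. By (A), F − b₂ has a path of length at most 4 from b₃ to b₁ or m. Both of these are leaves of F − b₂. So there is a path of length at most 3 from b₃ to some v ∈ {o, a₂} that avoids b₁, b₂ and m.

Since d(b₃,P) = 3, this path has two internal vertices, both outside P. They are two unlisted vertices seen by v, a contradiction.

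*Step 3: the edge a₂a₃ violates (A).* By Step 2, m sees t, so

B(m) = {m, a₁, a₂, a₃, b₁, b₂, b₃, t}.

As N(a₂) ⊆ B(m), we get N(a₂) = {a₁, a₃, m}. By (A), F − a₂ has a path R of length at most 4 from a₃ to m or a₁.

Suppose R ends at m. The neighbours of b₂ and of t lie in B(b₂) ∪ B(m) and outside P. Together with (4), this shows that R enters {m, b₂, t} from b₁, b₃ or b₄. Each of these three vertices has distance at least 2 from m and at least 3 from a₃ (for b₁, use Step 1). So R has length at least 5, a contradiction.

Suppose R ends at a₁. By (1), its penultimate vertex v is o or w, and in either case v sees c₂. Let s be the vertex following a₃ on R. Then d(s,v) ≤ 2, so d(s,c₂) ≤ 4 and s ≠ a₄. Also s ≠ a₂, so s lies outside P.

The vertex s is none of b₁, b₂, m, w, because none of these is adjacent to a₃ (for w, use d(a₃,c₂) = 5). Hence s ∉ B(o), and so v = w. Now a₂ sees the two unlisted vertices s and w, a contradiction.

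**Case 2: b₂ sees neither a₂ nor c₂.** Then a₂, b₂, c₂ are pairwise at distance at least 3. By (2), w sees all three.

Since d(a₂,c₂) = 4, we have d(w,a₂) = d(w,c₂) = 2. Let a′ be a common neighbour of w and a₂, and let c′ be one of w and c₂. Then w sees the six distinct vertices o, a₂, b₂, c₂, a′, c′. If w were adjacent to b₂, it would also see b₁ and b₃, making eight. So d(w,b₂) = 2. With b′ a common neighbour of w and b₂, we obtain

B(w) = {w, o, a₂, b₂, c₂, a′, b′, c′}.

The vertex w is adjacent to o or to a neighbour of o, so it sees x₁ for some letter x. Fix this x. Since x₁ is not adjacent to y₂ for y ≠ x, we must have x₁ = x′.

Let Z = {o, w, a₁, b₁, c₁, a′, b′, c′}. All neighbours of vertices of Z lie in B(o) ∪ B(w) = Z ∪ {a₂, b₂, c₂}. The only neighbour of x₂ in Z is x₁ = x′.

By (A) and (1), F − x₁ has a path of length at most 4 from x₂ to o or w. This path enters Z from some y₂ with y ≠ x. Its length is therefore at least 3 + 2, a contradiction.

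### Excluding a net

Let T = {a₀, b₀, c₀}, and let S consist of the nine vertices x₀, x₁, x₂. Then S induces a triangle with three pendant paths. Each x₀ sees six vertices of S, namely the rest of T and a₁, b₁, c₁, x₂.

*Step 1: no vertex outside S has a neighbour in T.* Suppose w is such a vertex. Then B(x₀) = T ∪ {a₁, b₁, c₁, x₂, w} for each x.

By (B) for a₀a₁a₂, the vertex a₂ sees b₀, b₁ or w, since c₀ and c₁ are too far from it. All neighbours of b₀ and b₁ lie in B(b₀). So a common neighbour of a₂ and b₀, or of a₂ and b₁, can only be w. In every case a₂ sees w. By symmetry c₂ sees w, contradicting d(a₂,c₂) = 5.

So each x₀ has degree 3. Since N(x₁) ⊆ B(x₀), the vertex x₁ has at most one neighbour other than x₀ and x₂. Call it x⁺ if it exists. It lies outside both S and P.

Call two of a₁, b₁, c₁ *linked* if F − T has a path of length at most 3 between them. By (A) for x₀x₁, each of the three is linked to another. A linking path from b₁ starts with b₁b⁺, because d(b₂,P) = 3. A linking path between a₁ and c₁ must be a₁a⁺c⁺c₁, because P is a geodesic.

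*Step 2: b⁺ sees both a₁ and c₁.* By symmetry assume that b₁ is linked to a₁, so b⁺ sees a₁. If c₁ is linked to b₁, we are done. Otherwise c₁ is linked to a₁, and then a₁ sees the seven distinct vertices a₀, b₀, c₀, a₂, a₃, a⁺, c⁺. Hence b⁺ ∈ {a⁺, c⁺}, and again b⁺ sees c₁.

*Step 3: the edge b₁b₂ violates (A).* Recall that d(a₁,c₁) = 3. If b⁺ were adjacent to a₁, it would see eight vertices: b₀, b₁, b₂, a₀, a₁, a₂, c₁, and a common neighbour of b⁺ and c₁. So d(b⁺,a₁) = 2, and symmetrically d(b⁺,c₁) = 2. Let a′ and c′ be the middle vertices of two such paths. Then

B(b⁺) = {b⁺, b₀, b₁, b₂, a₁, c₁, a′, c′}.

Since b₃ ∉ B(b⁺), the vertex b₂ is not adjacent to b⁺. It is not adjacent to a′ or c′ either, because d(b₂,P) = 3. So the only vertices outside Z = T ∪ {b⁺, a′, c′} with a neighbour in Z are a₁, b₁ and c₁.

By (A), F − b₁ has a path of length at most 4 from b₂ to b₀ or b⁺. This path enters Z from a₁ or c₁, so its length is at least 3 + 2. This contradiction proves the lemma. ∎

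**Proposition 4.** If F is tight, then F² has pathwidth less than 3·8¹⁴.

*Proof.* We may assume that F is connected. A ball of radius 2k in F has at most 8ᵏ vertices. Fix a breadth-first search tree of F. Each of its levels 0, …, 10 has at most 8⁵ vertices.

Let x be a vertex of level 10, and regard x as one of its own descendants. Let P = p₀…pₕ be the tree path from the start vertex to a deepest descendant of x. This is a geodesic with p₁₀ = x.

Every descendant y of x of level at most h − 10 satisfies d(y,P) ≤ 4. Otherwise the tree path from x to y contains a vertex z with d(z,P) = 5. The level of z lies in [10, h−10], so a shortest path from z to P ends at a level in [5, h−5]. This is a fork, contrary to Lemma 3.

Now consider a descendant of x of level i, and let y be its ancestor of level j = max(10, i−10). Either y = x or j ≤ h − 10, so d(y,pₖ) ≤ 4 for some k. Then |k − j| ≤ 4, and so d(y,pⱼ) ≤ 8.

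Thus all descendants of x of level i lie within distance 18 of pⱼ, and there are at most 8⁹ of them. Every level therefore has at most 8⁵·8⁹ = 8¹⁴ vertices. The unions of three consecutive levels form a path decomposition of F². ∎

## 3. The algorithm

### A constraint formulation

Associate with each vertex v of G a variable X(v), whose possible values are the cliques of G containing v. For each edge uv of G impose the constraint

(5) u ∈ X(v) ⇔ v ∈ X(u), and X(u) ∩ X(v) ≠ ∅.

Solutions correspond bijectively to roots H, through X(v) = N_H[v]. Indeed, H² ⊆ G says that the closed neighbourhoods of H are cliques of G. The inclusion G ⊆ H² says that the closed H-neighbourhoods of G-adjacent vertices intersect. When Δ(G) ≤ 7, each variable has at most 2⁷ values.

A *partial solution on W* assigns values to the variables of a vertex set W so that (5) holds for all edges inside W. Call an edge of a root H *long* if it is non-pendant and lies on no cycle of H of length at most 6.

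**Lemma 5** (cf. [5]). Let G be connected, with Δ(G) ≤ 7 and at least nine vertices. Let xy be a long edge of a root H. Then every partial solution on a set W ⊇ N_G[x] ∪ N_G[y] has X(x) = N_H[x] and X(y) = N_H[y].

*Proof.* Let A₁ and A₂ be the sets of vertices at distance 1 and 2 from x in H − xy. Define C₁ and C₂ likewise for y. The sets A₁ and C₁ are nonempty. In H − xy the distance from x to y is at least 6. So the four sets are pairwise disjoint and avoid x and y, and:

- N_G(x) = {y} ∪ A₁ ∪ A₂ ∪ C₁ and N_G(y) = {x} ∪ C₁ ∪ C₂ ∪ A₁;
- G has no edge between A₁ and C₁ ∪ C₂, and none between C₁ and A₁ ∪ A₂.

The partial solution defines a graph H′ on W, in which distinct u and v are adjacent if u ∈ X(v). The closed neighbourhoods of H′ are cliques of G. For u ∈ {x,y}, the closed H′-neighbourhood of u equals X(u), and every G-neighbour of u is within distance 2 of u in H′.

Suppose that xy is not an edge of H′. Then x and y have a common H′-neighbour z ∈ A₁ ∪ C₁, say z ∈ A₁. Every H′-neighbour of y lies in N_G[z] ∩ N_G(y) and differs from x, so it lies in A₁. Then no vertex of C₁ is within distance 2 of y in H′, a contradiction.

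So xy is an edge of H′. The sets A′ = X(x) ∖ {x,y} and C′ = X(y) ∖ {x,y} are then cliques contained in A₁ ∪ C₁. Each is therefore contained in A₁ or in C₁.

If A₂ and C₂ were both empty, then {x,y} ∪ A₁ ∪ C₁ would be a component of H, and hence of G, with at most eight vertices. So by symmetry there is a vertex s ∈ A₂. It is not G-adjacent to y, so x must reach s in H′ through a vertex of A′. That vertex is not in C₁. Hence A′ ⊆ A₁.

Now x can reach the vertices of C₁ in at most two steps only through y, which gives C′ = C₁. In turn, y can reach the vertices of A₁ only through x, which gives A′ = A₁. ∎

### Proof of Theorem 1

Components can be treated separately, and those with at most eight vertices by brute force. So let G be connected with at least nine vertices.

For each vertex v, enumerate all partial solutions on the ball of radius 2 around v in G. This ball has at most 50 vertices, so the enumeration takes constant time. If there is no partial solution, reject. Call v *fixed* if all these partial solutions give X(v) the same value. Every full solution gives X(v) that value too. Let U be the set of fixed vertices.

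**Claim.** If G has a root, then G − U has pathwidth less than 3·8¹⁴.

Let H be a root, and obtain F from H by deleting all long edges. No edge of a cycle of length at most 6 is deleted, so F is tight. For a long edge xy, the balls of radius 2 in G around x and around y both contain N_G[x] ∪ N_G[y]. So x and y lie in U, by Lemma 5.

Let uv be an edge of G − U. Each edge of a u–v path of length at most 2 in H is incident with u or v, so it is not long. Thus G − U is a subgraph of F², and the claim follows from Proposition 4.

Now substitute the values of the fixed variables. Reject if a constraint between two of them fails. A constraint with exactly one fixed variable just restricts the values of the other variable. What remains is a system of binary constraints on the edges of G − U, with at most 2⁷ values per variable.

For every fixed k, Bodlaender's algorithm [1] finds in linear time a tree decomposition of width at most k, or reports that none exists. Apply it to G − U with k = 3·8¹⁴. If there is no such decomposition, reject; this is correct by the claim. Otherwise, standard dynamic programming over the assignments to each bag solves the system in O(n) time.

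Required and forbidden edges only restrict the values of individual variables, and we impose these restrictions after computing U. The number of edges of a root is ½ Σ(|X(v)| − 1), so the same dynamic programme can minimise or maximise it. It can also count the solutions. ∎

The constant in the running time is very large, and no attempt has been made to optimise it.

## 4. NP-completeness for maximum degree 12

Membership in NP is clear. We reduce from positive 1-in-3 SAT [11]. An instance is a list of clauses, each an ordered triple of variables, with repetitions allowed. An assignment is satisfying if exactly one position of each clause is true. **We encode true by 0 ∈ 𝔽₂.**

We recall the standard linear-size reduction from 3-SAT. The clause (f,f,g) forces f to be false, and then (x, x̄, f) forces x̄ to be the negation of x. A disjunction of literals x ∨ y ∨ z is replaced by (x̄,a,b), (b,y,c), (c,d,z̄), with new variables a, b, c, d. Under ETH, 3-SAT with m clauses has no 2^{o(m)} algorithm [7]. Hence neither does positive 1-in-3 SAT.

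For v = (v₁,v₂) ∈ 𝔽₂², put

χ₁(v) = v₁, χ₂(v) = v₂, χ₃(v) = v₁ + v₂.

The construction rests on the following fact.

(6) The triples (χ₁(t), χ₂(t), χ₃(t)) with t ≠ 0 are exactly (0,1,1), (1,0,1) and (1,1,0).

### 4.1 The construction

We first build a *skeleton* graph K, whose vertices we call *nodes*.

- For each clause, take a path Q₁Q₂Q₃ of *clause nodes*.
- For j = 1, 2, 3, attach to Qⱼ an *arm*, which is a path Qⱼ Pⱼ Aⱼ¹ Aⱼ² Aⱼ³ Aⱼ⁴ with five new *variable nodes*. The arm represents the j-th position of the clause. We call Pⱼ a *port*, and P₁ and P₃ *outer ports*.
- For each variable x, join the last nodes A⁴ of the arms representing its occurrences into a path.

We suppress the clause from the notation. The variable nodes belonging to x form a tree T(x). Every cycle of K traverses at least two entire arms, so K has girth at least 10.

The vertices of G are the pairs (α,u), where α is a node. Here u ∈ 𝔽₂ if α is a variable node, and u ∈ 𝔽₂² if α is a clause node. We say that (α,u) lies *over* α and has *label* u. With m clauses, G has 42m vertices.

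Distinct vertices (α,u) and (β,v) are adjacent in G according to the following rules.

**(G0)** Let α = β. They are adjacent, except when α is an outer port, or when α = Q₂ and χ₂(u) ≠ χ₂(v).

**(G1)** Let αβ be an edge of K. They are adjacent, except when α and β are both clause nodes and u = v.

**(G2)** Let d_K(α,β) = 2.

- If both are variable nodes or both are clause nodes, the vertices are adjacent if and only if u = v.
- If α is a variable node on the j-th arm of a clause and β is a clause node, they are adjacent if and only if u = χⱼ(v).

There are no other edges.

**Lemma 6.** Δ(G) ≤ 12, and G is K₆-free.

*Proof.* The table counts the neighbours of a vertex under each rule.

| Vertex over | (G0) | (G1) | (G2) | Total |
|---|---|---|---|---|
| Q₁, Q₃ | 3 | 3+2 | 1+1+1 | 11 |
| Q₂ | 1 | 3+3+2 | 1+1+1 | 12 |
| P₁, P₃ | 0 | 4+2 | 2+1 | 9 |
| P₂ | 1 | 4+2 | 2+2+1 | 12 |
| A¹ | 1 | 2+2 | 2+1 | 8 |
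| A², A³, A⁴ | 1 | ≤ 6 | ≤ 5 | ≤ 12 |

Let D be a clique of G. Its nodes are pairwise within distance 2 in K. By the girth of K, the clique lies over N_K[β] for some node β.

Suppose we can take β ∈ {Q₁,Q₃}. The vertices of D over β and Q₂ have distinct labels, so there are at most four of them. At most one vertex lies over the outer port. Thus |D| ≤ 5.

Otherwise, at most two vertices of D lie over β. If D has vertices over at least two neighbours of β, then (G2) allows at most three vertices over all neighbours of β, and |D| ≤ 5. If D has vertices over at most one neighbour of β, that neighbour is neither Q₁ nor Q₃, and |D| ≤ 4. ∎

### 4.2 From an assignment to a root

**Lemma 7.** If the instance is satisfiable, then G has a root.

*Proof.* Let σ be a satisfying assignment. For each clause (x₁,x₂,x₃), use (6) to choose t ≠ 0 with χⱼ(t) = σ(xⱼ) for j = 1, 2, 3. Define H by the following edges, taken for all labels u and v.

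*Horizontal edges:*

- (α,u)(β, u+σ(x)) for each edge αβ of T(x);
- (Qⱼ,v)(Qⱼ₊₁, v+t) for j = 1, 2;
- (Qⱼ,v)(Pⱼ, χⱼ(v+t)) for j = 1, 2, 3.

*Vertical edges:*

- (α,0)(α,1) for each variable node α that is not an outer port;
- (Qⱼ,v)(Qⱼ, v+d) for j ∈ {1,3} and d ∉ {0,t}.

The vertical edges over Q₁ form a 4-cycle, as do those over Q₃. There are none over Q₂. Vertices over nodes at distance more than 2 are nonadjacent in H². We check the three remaining cases.

*Equal nodes.* The vertical edges give cliques in H² over all nodes except Q₂ and the outer ports. Two vertices over Q₂ can have a common neighbour only over P₂, and they have one exactly when their χ₂-values agree. The two vertices over an outer port have no common neighbour. This is (G0).

*Adjacent nodes.* A path of length at most 2 between the two vertices consists of one horizontal edge and at most one vertical edge.

- Of two adjacent variable nodes, at least one carries a vertical edge. So all pairs are joined.
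- For P₂Q₂, the vertical edge over P₂ ensures that all pairs are joined.
- For PⱼQⱼ with j ∈ {1,3}, a closed neighbourhood in the 4-cycle has three labels, on which χⱼ takes both values. So all pairs are joined.
- For Q₁Q₂ and Q₂Q₃, the label differences obtained are t, and t+d with d ∉ {0,t}. These are exactly the three nonzero vectors.

This is (G1).

*Nodes at distance 2.* The path consists of two horizontal edges, through the unique middle node.

- Within T(x), and along Q₁Q₂Q₃, the two shifts cancel. So the condition is equality of labels.
- The vertex (Aⱼ¹,u) reaches (Qⱼ,v) exactly when u + σ(xⱼ) = χⱼ(v+t), that is, when u = χⱼ(v).
- For |j−k| = 1, the only neighbour of (Qₖ,v) over Qⱼ is (Qⱼ, v+t). Its only neighbour over Pⱼ is (Pⱼ, χⱼ(v)).

This is (G2). Hence H² = G. ∎

### 4.3 From a root to an assignment

**Lemma 8.** If G has a root, then the instance is satisfiable.

*Proof.* Let H be any root of G. Call a variable node α *clean* if every H-neighbour of every vertex over α lies over N_K[α]. Say that an edge αβ of a tree T(x) has *shift* s ∈ 𝔽₂ if the H-edges between vertices over α and vertices over β are exactly (α,u)(β,u+s) for u ∈ 𝔽₂. This condition is symmetric in α and β.

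**Claim 1.** Let αβγ be a path of K with α clean. If (α,u) and (γ,v) are adjacent in G, then they have a common H-neighbour over β.

By cleanness they are not adjacent in H, so they have a common H-neighbour, which lies over N_K[α]. It is not (α,u+1), which by (G2) is not G-adjacent to (γ,v). It does not lie over a neighbour of α other than β, because such a node has distance 3 from γ. This proves Claim 1.

**Claim 2.** On every arm, A² is clean and the edge A²A¹ has a shift.

Let P be the port of the arm. The only G-neighbours of y = (A²,u) that do not lie over N_K[A²] are z = (P,u) and z′ = (A⁴,u). By (G2) and the girth of K, we have N_G[z] ∩ N_G[z′] = {y}.

If yz were an edge of H, all H-neighbours of y would lie in N_G[z]. None of them would then lie in N_G[z′], and y could not reach z′ in two steps. So yz is not an edge of H, and by symmetry neither is yz′. Thus A² is clean.

By Claim 1, for each u the vertices (A²,u) and (P,u) have a common H-neighbour over A¹. It is not H-adjacent to (A²,u+1), since that vertex is not G-adjacent to (P,u). So the H-edges between the vertices over A² and those over A¹ form a perfect matching. This proves Claim 2.

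**Claim 3.** Let αβγ be a path of K, where α is clean and αβ is an edge of some T(x) with shift s. Then the H-neighbours of (β,u+s) over γ are exactly the G-neighbours of (α,u) over γ. Moreover, β is clean.

The vertex (β,u+s) is the unique H-neighbour of (α,u) over β. So Claim 1 gives one inclusion, and H² ⊆ G gives the other.

In particular, each vertex over β has an H-neighbour over α and one over γ. Each of its H-neighbours therefore lies over a node within distance 2 of both α and γ. By the girth of K, such a node belongs to N_K[β]. This proves Claim 3.

If γ is a variable node, Claim 3 and (G2) say that βγ also has shift s. Start from Claim 2 on one arm of T(x), and apply Claim 3 repeatedly in both directions. We find that all edges of T(x) have the same shift, which we call σ(x), and that all ports are clean. If x occupies position j of a clause, Claim 3 for the path Aⱼ¹PⱼQⱼ gives

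(7) (Pⱼ,u)(Qⱼ,v) ∈ E(H) ⇔ u = χⱼ(v) + σ(x).

It remains to show that σ satisfies each clause (x₁,x₂,x₃). Let q = (Q₂,0).

For j ∈ {1,3}, the vertex (Pⱼ,0) is G-adjacent to q. By Claim 1 they have a common H-neighbour (Qⱼ,tⱼ). By (7), χⱼ(tⱼ) = σ(xⱼ). Since (Qⱼ,tⱼ) is adjacent to q, rule (G1) gives tⱼ ≠ 0.

By (7), the vertex (P₂,σ(x₂)) is also an H-neighbour of q. So (Q₁,t₁), (Q₃,t₃) and (P₂,σ(x₂)) are pairwise adjacent in G. Rule (G2) now gives t₁ = t₃ and χ₂(t₁) = σ(x₂).

Hence σ(xⱼ) = χⱼ(t₁) for j = 1, 2, 3, with t₁ ≠ 0. By (6), the clause is satisfied. ∎

The graph G has 42m vertices and can be built in polynomial time. Lemmas 6, 7 and 8 therefore prove Theorem 2. ∎

## 5. The remaining cases

Assuming P ≠ NP, the least k for which SQUARE ROOT is NP-complete on graphs of maximum degree at most k now satisfies 8 ≤ k ≤ 12. I have not determined its value.

The method of Section 3 fails at degree 9. Take as skeleton a large wall with every edge subdivided twice, and treat all nodes as variable nodes. Apply (G0)–(G2), but omit the edge over each node of degree 3. The resulting graphs have maximum degree 9 and unbounded treewidth. As in Lemma 7, each of the two constant shifts gives a root. No vertex has the same neighbourhood in both roots, so no vertex is fixed.
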